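\documentclass[12pt]{article}

\usepackage{latexsym,amssymb,amsmath}
\newcommand{\Z}{\mathbb Z}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}[lem]{Definition}
\newtheorem{co}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}
\title{Helfgott type growth in free products by counting leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Button's theorem on triple products in a free
product of two arbitrary groups, improving the constant from $1/7776$ to
$1/54$. Thus a finite subset $A$ has $|A^3|\ge |A|^2/54$ unless it is
conjugate into a factor or generates an infinite cyclic or infinite
dihedral group. The analysis of cancellation and of periodic words in
earlier proofs is replaced by counting the leaves of a finite tree. For
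free groups and limit groups the same argument gives the constant $1/18$.
\end{abstract}

\section{Introduction}

A basic problem of additive combinatorics is to describe the finite sets
whose sumsets are small. In a non abelian group the natural quantity to
study is the size of the triple product $A^3=\{abc:a,b,c\in A\}$ of a
finite non empty set $A$. Helfgott \cite{hlf} proved an inequality
$|A^3|\ge c|A|^{1+\delta}$ for generating sets of $SL(2,p)$ that are not
too large, and Button \cite{but} gave a name to its counterpart for
infinite groups.

\begin{defn}
An infinite group has {\bf Helfgott type growth}, with constants
$c,\delta>0$, if each of its finite subsets $A$ with
$|A^3|<c|A|^{1+\delta}$ generates a virtually nilpotent subgroup.
\end{defn}

Free groups have this property by work of Chang \cite{cha}. Razborov
\cite{raz} showed that any $\delta<1$ will do, and Safin \cite{saf}
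reached the optimal value $\delta=1$. The main theorem of \cite{but}
extends this to all free products: a finite subset $A$ of $G*H$ satisfies
$|A^3|\ge|A|^2/7776$ unless $A$ is conjugate into $G$ or $H$, or
$\langle A\rangle$ is infinite cyclic or infinite dihedral. Our purpose is
to give a much simpler proof of this theorem. It yields the constant
$1/54$.

The earlier proofs known to us follow Safin's plan. One conjugates $A$ and
extracts two large subsets between which there is no cancellation, the
words of one being at least as long as those of the other. One then shows
that coincidences among triple products make the long words periodic,
proves that their periods and tails agree, and finally studies sets of
words with a common period. In \cite{but} each stage must also allow for
syllables that merge without cancelling. Delzant and Steenbock \cite{ds}
carry out this plan geometrically, and so obtain the result, with a
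smaller constant, in the wider setting of acylindrical actions on trees.
There are other approaches which construct free subsemigroups
\cite{cs,wy}, but for free products the stated bounds either depend on
how far $A$ moves a base point or leave the exponent unspecified.

We use none of these stages. The idea is that $n$ translates of a tripod in
the Bass--Serre tree span a subtree with at least $n/3$ leaves, however
they overlap. Call a vertex central if it is roughly a median of some
orbit $Af$, and let $C$ be the set of these vertices. If $AC$ contains a
tripod then its translates by $A$ give a number of leaves proportional to
$|A|$, all lying in $A^2C$. Multiplying once more by $A$ puts a fixed
proportion of an orbit at or beyond each leaf, and this is quadratic
growth. If $AC$ contains no tripod then $C$ lies along a path, and by
looking at an extremity of this path we find a large part of $A$ in one
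coset of a stabiliser. That case is easy.

Some ingredients are borrowed. Bounding branch points by leaves is the
device behind the Burton--Keane argument in percolation \cite{bk}. Medians
of trees go back to Jordan \cite{jor}, and the base points in
\cite{saf,but,ds} are also found by reducing a sum of distances. Lemma
\ref{agree} below is a version of the familiar observation, used for
special sets in those three papers, that $BtB$ is large when $B$ lies in a
subgroup which meets its conjugate by $t$ trivially. What we believe to be
new is the use of tripods and central vertices to reduce the whole theorem
to that observation.

Section 2 contains the complete proof. Section 3 treats free groups and
limit groups, and Section 4 gives an example showing that the constant
for free products cannot exceed $1/2$.

\section{Triple products in free products}

We first recall the little that we need about trees, all of which can be
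found in \cite[Chapter I, Sections 4.1 and 6.4]{ser} or is immediate.
The group $\Gamma=G*H$ acts on its {\bf Bass--Serre tree} $T$, which has
the cosets $\gamma G$ and $\gamma H$ as vertices and an edge from
$\gamma G$ to $\gamma H$ for each $\gamma\in\Gamma$. The vertex
stabilisers are the conjugates of the factors, and the action on edges is
free. In particular a non trivial element fixes at most one vertex. An
element $z$ which fixes no vertex translates along a unique line, its
{\bf axis} $L$. The non zero powers of $z$ also have axis $L$, and
$szs^{-1}$ has axis $sL$.

An {\bf end} of $T$ is a class of rays, two rays being equivalent when
they share a subray. An element fixing an end shifts the far part of a
representative ray by some integer amount. This gives a homomorphism from
the stabiliser of the end to $\Z$, which is injective because the action
on edges is free. So this stabiliser is either trivial or an infinite
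cyclic group $\langle z\rangle$. In the latter case $z$ has an axis, for
if it fixed a vertex then it would fix the ray from that vertex to the
end.

A {\bf branch} at a vertex $v$ is a component of $T-v$. A {\bf tripod} is
a set of three vertices lying in three different branches at some vertex,
its {\bf centre}. The {\bf hull} of a non empty set $S$ of vertices is the
smallest subtree containing $S$. Its {\bf leaves}, meaning its vertices of
degree 1, belong to $S$. We call $S$ {\bf collinear} if it contains no
tripod. The hull then has no vertex of degree 3 or more, so it is a finite
path (perhaps a single vertex), a ray or a line.

From now on $A$ is a subset of $\Gamma$ of finite size $n\ge1$. We call
$A$ {\bf exceptional} if it is conjugate into a factor or generates an
infinite cyclic or infinite dihedral group. Elements of $\Gamma$
{\bf agree} at a vertex or end $p$ if they all send $p$ to the same place.

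\begin{lem}\label{agree}
If the elements of a non empty subset $B$ of $A$ agree at a vertex or an
end $p$, then either $|A^3|\ge|B|^2$ or $A$ is exceptional.
\end{lem}
\begin{proof}
Let $E$ be the stabiliser of $p$ and take $g\in B$, so that
$B\subseteq gE$. Suppose that $|A^3|<|B|^2$, and hence also
$|A^2|<|B|^2$. Then for each $t\in A\cup\{1\}$ we have $|BtB|<|B|^2$, so
there is an equation
\[(gx_1)t(gx_2)=(gx_3)t(gx_4)\]
with all $gx_i\in B$ and $x_1\ne x_3$. Putting $s=tg$, we obtain
\[1\ne x_3^{-1}x_1=s(x_4x_2^{-1})s^{-1}\in E\cap sEs^{-1}.\]
As $t$ runs through $A\cup\{1\}$, these elements $s$ generate
$\langle A\rangle$.

If $p$ is a vertex then $x_3^{-1}x_1$ fixes both $p$ and $sp$, so $sp=p$.
Thus $A$ fixes $p$ and is conjugate into a factor.

If $p$ is an end then $E=\langle z\rangle$, where $z$ has an axis $L$. The
axis of $x_3^{-1}x_1$ is both $L$ and $sL$, so $\langle A\rangle$
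preserves $L$. It acts faithfully on this line, and therefore embeds in
the infinite dihedral group. As it contains the element $x_3^{-1}x_1$ of
infinite order, it is infinite cyclic or infinite dihedral.
\end{proof}

The next lemma takes the place of all arguments about periodic words.

\begin{lem}\label{leaves}
If $P$ is a tripod then the hull $K$ of $AP$ has at least $n/3$ leaves.
\end{lem}
\begin{proof}
Let $m$ be the centre of $P$ and let $e$ be an edge at $m$ in the hull of
$P$. The $n$ edges $ae$, for $a\in A$, are distinct edges of $K$, and each
is incident to a vertex $am$ of degree at least 3 in $K$. Hence the
degrees of all such vertices add up to at least $n$. Since $K$ is a finite
tree we have $\sum_w(\deg w-2)=-2$, so the number of leaves is
\[2+\sum_{\deg w\ge3}(\deg w-2)\ \ge\ \frac13\sum_{\deg w\ge3}\deg w
\ \ge\ \frac n3,\]
as claimed.
\end{proof}

We now describe the vertices that we want to use as the tips of a tripod.

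\begin{defn}
A vertex $v$ is {\bf central} if there is a vertex $f$, called a
{\bf witness} for $v$, such that every branch $Y$ at $v$ satisfies
\[|\{a\in A: af\notin Y\}|\ge n/6.\]
We write $C$ for the set of all central vertices.
\end{defn}
Note that we count elements $a$ rather than vertices $af$, and that the
witness may depend on $v$.

\begin{lem}\label{central}
The set $C$ is non empty. Moreover, if $f$ is a vertex for which $Af$ is
collinear, then fewer than $n/3$ elements $a\in A$ have $af\notin C$.
\end{lem}
\begin{proof}
Take any vertex $f$ and choose a vertex $v$ minimising
$\sum_{a\in A}d(v,af)$. No branch at $v$ contains $af$ for more than half
of the $a\in A$, since one step into that branch would lower the sum. So
$v\in C$.

If $Af$ is collinear, list $A$ as $a_1,\ldots,a_n$ so that
$a_1f,\ldots,a_nf$ occur in order along a path, possibly with repetitions.
A branch at $a_if$ misses all of $a_1f,\ldots,a_if$ or all of
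$a_if,\ldots,a_nf$. Thus $a_if$ is central, with witness $f$, unless
$i<n/6$ or $n+1-i<n/6$. Each of these holds for fewer than $n/6$ values of
$i$.
\end{proof}

The proof now divides according to whether or not $AC$ is collinear.

\begin{prop}\label{tripod}
If $AC$ contains a tripod then $|AtA|\ge n^2/54$ for some $t\in A$.
\end{prop}
\begin{proof}
Let $P\subseteq AC$ be a tripod and let $K$ be the hull of $AP$. The
leaves of $K$ lie in $AP$, so by Lemma \ref{leaves} there is $p\in P$ such
that $Ap$ contains at least $n/9$ of them. Write $p=tv$, where $t\in A$
and $v$ is central with witness $f$. For $\gamma\in AtA$, let
$\pi(\gamma)$ be the vertex of $K$ nearest to $\gamma f$.

Consider one of these leaves $w=atv$, where $a\in A$. All of $K-w$ lies in
a single branch $Y$ at $w$. As $(at)^{-1}Y$ is a branch at $v$, at least
$n/6$ elements $b\in A$ satisfy $atbf\notin Y$, and for each of them
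$\pi(atb)=w$. So $\pi$ has at least $n/9$ fibres with at least $n/6$
elements each.
\end{proof}

\begin{prop}\label{line}
If $AC$ is collinear then at least $n/2$ elements of $A$ agree at an end,
or at least $n/6$ elements of $A$ agree at a vertex.
\end{prop}
\begin{proof}
The set $C$ is also collinear, because $AC$ contains a translate of it.

If $C$ is infinite then its hull contains a ray. Every element of $A$ maps
this ray into the hull of $AC$, which has at most two ends. So at least
$n/2$ elements agree at the end defined by the ray.

If $C$ is finite then its hull is a path $[u,v]$ with $u,v\in C$, where
possibly $u=v$. Both $Au$ and $Av$ are collinear, so Lemma \ref{central}
shows that more than $n/3$ elements $a\in A$ send both $u$ and $v$ into
$C\subseteq[u,v]$. Since $d(au,av)=d(u,v)$, each of these has $au=u$ or
$au=v$. So at least $n/6$ elements agree at $u$.
\end{proof}

The main result follows at once.

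\begin{thm}\label{main}
Let $G$ and $H$ be any groups and let $A$ be a finite non empty subset of
$G*H$. Then $|A^3|\ge|A|^2/54$, unless $A$ is conjugate into $G$ or $H$,
or $\langle A\rangle$ is infinite cyclic or infinite dihedral.
\end{thm}
\begin{proof}
If $AC$ contains a tripod, apply Proposition \ref{tripod}. Otherwise
Proposition \ref{line} and Lemma \ref{agree} show that
$|A^3|\ge n^2/36$ or $A$ is exceptional.
\end{proof}

By induction on the number of factors we obtain the following form of a
corollary in \cite{but}.

\begin{co}
In a free product of finitely many virtually nilpotent groups, every finite
subset $A$ with $|A^3|<|A|^2/54$ generates a virtually nilpotent subgroup.
\end{co}

\section{Free groups and limit groups}

When the action on vertices is also free, the count of leaves improves.
This gives Safin's theorem on triple products with the following constant.

\begin{co}\label{free}
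If a finite subset $A$ of a free group generates a non cyclic subgroup
then $|A^3|\ge|A|^2/18$.
\end{co}
\begin{proof}
As $|A^3|\ge|A|$, we may assume that $n=|A|>18$. We run the argument of
Section 2 on the Cayley tree, where the action is free on both edges and
vertices. In Lemma \ref{leaves} the $n$ vertices $am$ are now distinct, so
$K$ has at least $n$ leaves and Proposition \ref{tripod} gives
$(n/3)(n/6)=n^2/18$. In Proposition \ref{line} only the first alternative
can hold, since distinct elements never agree at a vertex, and then Lemma
\ref{agree} gives $|A^3|\ge n^2/4$.
\end{proof}

A group is {\bf fully residually free} if each of its finite subsets is
mapped injectively by some homomorphism to a free group. The finitely
generated examples are the {\bf limit groups}, and they include the
fundamental groups of closed orientable surfaces. The passage from free
groups to these groups is due to Button \cite{but}.

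\begin{co}
A finite subset $A$ of a fully residually free group satisfies
$|A^3|\ge|A|^2/18$ unless $\langle A\rangle$ is free abelian.
\end{co}
\begin{proof}
The group is torsion free, so if $\langle A\rangle$ is abelian then it is
free abelian. Otherwise take $a,b\in A$ with $ab\ne ba$, and a
homomorphism $\theta$ to a free group which is injective on
$A\cup\{ab,ba\}$. Corollary \ref{free} applies to $\theta(A)$ and gives
$|A^3|\ge|\theta(A)^3|\ge|A|^2/18$.
\end{proof}

\section{Sets with small triple product}

It is observed in \cite{saf,but} that the exponent 2 is optimal, as one
sees by adjoining a single element to a long progression. A dihedral
variant of that example also limits the constant.

\begin{prop}
Theorem \ref{main} becomes false if $1/54$ is replaced by any constant
greater than $1/2$.
\end{prop}
\begin{proof}
Let $G=\langle r\rangle\times\langle t\rangle$ and $H=\langle s\rangle$,
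where $r,s,t$ have order 2. For $N\ge1$ put
\[X=\{(rs)^i:|i|\le N\},\qquad D=X\cup Xr,\qquad A=D\cup\{t\}.\]
Then $|A|=4N+3$, and $A$ generates $G*H$. This group is infinite and
contains a Klein four group, so $A$ is not exceptional. Since $rt=tr$ and
$rD=D$, we have $DtD=XtD$, which has at most $|D|^2/2$ elements. The
other seven products of three terms from $D$ and $\{t\}$ have size $O(N)$,
because $D^2$ and $D^3$ do. Hence $|A^3|\le|A|^2/2+O(|A|)$.
\end{proof}

We close with two questions.

\medskip\noindent
1. The best constant in Theorem \ref{main} lies between $1/54$ and $1/2$.
What is it?

\medskip\noindent
2. Can a count of leaves also replace the use of periodic elements in the
theorem of Delzant and Steenbock \cite{ds} on word hyperbolic groups?

\begin{thebibliography}{99}

\bibitem{bk} R.\,M.\,Burton and M.\,Keane,
{\it Density and uniqueness in percolation},
Comm. Math. Phys. {\bf 121} (1989), 501--505.

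\bibitem{but} J.\,O.\,Button,
{\it Explicit Helfgott type growth in free products and in limit groups},
J. Algebra {\bf 389} (2013), 61--77; arXiv:1109.0244.

\bibitem{cha} M.-C.\,Chang,
{\it Product theorems in $SL_2$ and $SL_3$},
J. Inst. Math. Jussieu {\bf 7} (2008), 1--25.

\bibitem{cs} R.\,Coulon and M.\,Steenbock,
{\it Product set growth in Burnside groups},
arXiv:2102.10885.

\bibitem{ds} T.\,Delzant and M.\,Steenbock,
{\it Product set growth in groups and hyperbolic geometry},
J. Topol. {\bf 13} (2020), 1183--1215; arXiv:1804.01867.

\bibitem{hlf} H.\,A.\,Helfgott,
{\it Growth and generation in $SL_2(\Z/p\Z)$},
Ann. of Math. {\bf 167} (2008), 601--623.

\bibitem{jor} C.\,Jordan,
{\it Sur les assemblages de lignes},
J. Reine Angew. Math. {\bf 70} (1869), 185--190.

\bibitem{raz} A.\,A.\,Razborov,
{\it A product theorem in free groups},
Ann. of Math. {\bf 179} (2014), 405--429.

\bibitem{saf} S.\,R.\,Safin,
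{\it Powers of sets in free groups},
Sb. Math. {\bf 202} (2011), 1661--1666; arXiv:1005.1820.

\bibitem{ser} J.-P.\,Serre,
{\it Trees}, Springer-Verlag, Berlin, 1980.

\bibitem{wy} R.\,Wan and W.\,Yang,
{\it Uniform exponential growth for groups with proper product actions on
hyperbolic spaces}, arXiv:2307.08400.

\end{thebibliography}

\end{document}
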